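\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\divf}{{\rm div}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\reg}{{\rm reg}}
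\newcommand{\sing}{{\rm sing}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Class field theory via complete curves]
{Class field theory of normal projective varieties via complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be an integral projective scheme over a finite field, regular in
codimension one. We give a short proof that the reciprocity map identifies the
degree zero parts of the Levine-Weibel Chow group of $X$ and of the abelianized
fundamental group of its regular locus, and that these groups are finite.
Ghosh and Krishna proved this when $X$ has isolated singularities or satisfies
$R_3$ and $S_4$. We need neither hypothesis. The proof follows Wiesend's method,
and the only class field theory it uses is the unramified theory for curves.
\end{quote}
\setcounter{tocdepth}{1}
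\tableofcontents

\section{Introduction}\label{sec:Intro}
\subsection{Motivation}
The class field theory of a smooth open variety over a finite field is difficult
because of wild ramification along the boundary. The regular locus of a normal
projective variety is special in this respect. Its boundary has codimension at
least two, so it is covered by complete curves, and these curves see no
ramification at all. Our aim is to show that its class field theory can be read
off directly from these curves.

\subsection{The reciprocity theorem}
Let $X$ be an integral projective scheme over a finite field $k$. We write
$\CH^{LW}_0(X)$ for its Levine-Weibel Chow group of 0-cycles \cite{LW}
(see \S~\ref{sec:Groups}), and a superscript $0$ for the kernel of a degree map.
For smooth $X$, this is the usual Chow group, and Kato and Saito \cite{KS}
showed that Frobenius elements give an isomorphism of finite groups
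$\CH_0(X)^0 \cong \pi^\ab_1(X)^0$.

Ghosh and Krishna \cite[Theorem~1.2]{GK} extended this to singular schemes.
For $X$ regular in codimension one, they constructed a reciprocity map
$\CH^{LW}_0(X) \to \pi^\ab_1(X_\reg)$ and showed that it is surjective in degree
zero. They proved that it is an isomorphism of finite groups in degree zero if
$X$ has isolated singularities, or if $X$ satisfies Serre's conditions $R_3$ and
$S_4$. We shall prove the following statement, which contains theirs.

\begin{thm}\label{thm:Main}
Let $k$ be a finite field and $X$ an integral projective $k$-scheme whose
singular locus has codimension at least two. Sending a regular closed point to
its Frobenius element defines an injective homomorphism
\[
\phi_X \colon \CH^{LW}_0(X) \to \pi^\ab_1(X_\reg),
\]
and its restriction $\phi^0_X \colon \CH^{LW}_0(X)^0 \to \pi^\ab_1(X_\reg)^0$
is an isomorphism of finite groups.
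\end{thm}

The next result was obtained in \cite[Theorem~1.3]{GK} for $m$ invertible in $k$.

\begin{cor}\label{cor:Mod-m}
For $X$ as in Theorem~\ref{thm:Main} and every integer $m \ge 1$, the induced map
$\CH^{LW}_0(X)/m \to \pi^\ab_1(X_\reg)/m$ is an isomorphism of finite groups.
\end{cor}

\subsection{Earlier work}\label{sec:Earlier}
The proof in \cite{GK} begins with surfaces. There it uses resolution of
singularities, algebraic $K$-theory, and the wildly ramified class field theory
of Kerz-Saito \cite{KeSa} and Binda-Krishna-Saito \cite{BKS}. It passes to higher
dimensions by Lefschetz theorems for $\pi^\ab_1(X_\reg)$, and this is where the
restrictions on the singularities arise. Isolated singularities had been treated
in a preprint of Krishna \cite{Krishna}, using the Kato-Saito id{\`e}le class
group. We use none of these results, nor the theorem of \cite{KS}.

The closest precedent for our argument is the work of Wiesend \cite{W1},
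\cite{W2}, as completed by Kerz and Schmidt \cite{KeSc} and by Kerz \cite{Kerz}.
For a general smooth variety over a finite field, that work describes the tame
quotient of $\pi^\ab_1$. We borrow its strategy, which is to control a character
of the class group on a fibration into curves, and then to apply the Chebotarev
theorem on curves through prescribed points. In particular,
Lemma~\ref{lem:Descent} is a variant of the effectivity step of \cite{KeSc}.

Three features shorten that strategy in our setting. First, our fibration has a
section which is contracted to a point. This removes the induction on the
dimension and the appeal to the Katz-Lang finiteness theorem. Second, a single
count of division points in Jacobians (Proposition~\ref{prop:Key}) replaces the
two steps of bounding the order of a character and trivializing it. The count
treats the characteristic like any other prime. Third, the fibration can be
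adapted to any given divisor, so we never have to detect ramification on curves.

Coverings obtained by pulling back isogenies go back to Lang (see
\cite[Chapter~VI]{Serre-CFT}). Controlling the order of a point by the action of
Frobenius on its division points is familiar from Kummer theory (see, e.g.,
\cite{Pink}). The statement of Lemma~\ref{lem:Moving} is known: it is a case of
\cite[Lemma~2.4]{GK}, which rests on results of Levine and of Biswas-Srinivas
over infinite fields. We prove it directly, by the standard device of
reciprocity on a surface.

\subsection{Overview of the proof}
Put $U = X_\reg$. In \S~\ref{sec:Cycles}, we show that the relations in
$\CH^{LW}_0(X)$ come from complete curves in $U$, which gives the map $\phi_X$.
In \S~\ref{sec:Fibration}, we fiber a birational model of $U$ into such curves.
The surjectivity of $\phi^0_X$ and the finiteness of its target follow at once.
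We also show that a character $\CH^{LW}_0(X) \to \Q_\ell/\Z_\ell$, after a twist
by the degree, vanishes at all points whose Frobenius lies in some nonempty open
set. In \S~\ref{sec:CFT}, we deduce that the character factors through $\phi_X$.
This proves injectivity.

\subsection{Notations and standard results}\label{sec:Notn}
Throughout, $k$ is a finite field and schemes are quasi-projective over $k$.
A \emph{form} is a homogeneous polynomial of positive degree, and $H_g$ denotes
the zero scheme of a form $g$ on $X \subset \P^N_k$. We write $\sZ_0(V)$ for the
group of 0-cycles on $V$, and we suppress base points. A closed point $x$ of a
connected scheme $V$ determines a conjugacy class in $\pi_1(V)$. Its members are
the \emph{Frobenius elements} of $x$, and $F_x$ denotes any one of them. The
degree map of $\pi^\ab_1(V)$ is the map to $\Gal(\ov{k}/k) = \wh{\Z}$.

Besides textbook algebraic geometry, we use the following results.

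\begin{enumerate}
\item[(A)]
\emph{Class field theory for curves} \cite[Chapter~VI]{Serre-CFT}.
For a connected smooth projective curve $C$ over $k$, the rule $[x] \mapsto F_x$
defines a map $\phi_C \colon \Pic(C) \to \pi^\ab_1(C)$, which is an isomorphism
of finite groups in degree zero. Every homomorphism $\Pic(C) \to \Q/\Z$ is the
composite of $\phi_C$ with a continuous character of $\pi^\ab_1(C)$.
\item[(B)]
\emph{The Chebotarev theorem} \cite[Theorem~7]{Serre-Zeta}.
If $V$ is a connected smooth $k$-scheme of positive dimension, the Frobenius
elements are dense in $\pi_1(V)$.
\item[(C)]
\emph{The Bertini theorem} \cite[Theorem~1.2]{Poonen}.
Let $W \subset \P^N_k$ be smooth of pure dimension $r \ge 1$ and let
$T \subset \P^N_k$ be a finite subscheme. There is a form, with any prescribed
(dehomogenized) restriction to $T$, whose zero scheme on $W \setminus T$ is
smooth of dimension $r-1$.
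\item[(D)]
\emph{The connectedness theorem} \cite[Theorem~2.1]{FL}.
On an irreducible projective variety of dimension $d$ over an algebraically
closed field, the common zero set of $d-1$ forms is connected. (Taking powers
and a Veronese embedding reduces this to linear forms.)
\item[(E)]
\emph{The fundamental group} \cite[IX.4.10, X.1.4, X.3.1]{SGA1}.
Pull-back along a finite universal homeomorphism is an equivalence on finite
{\'e}tale covers. A smooth proper morphism $\sC \to B$ with connected base and
connected geometric fibers gives an exact sequence
$\pi_1(\sC_{\ov{b}}) \to \pi_1(\sC) \to \pi_1(B) \to 1$. If $U$ is connected and
smooth, a finite separable extension of $k(U)$ which is unramified at all
codimension one points of $U$ comes from a finite {\'e}tale cover of $U$ (purity).
\end{enumerate}

\section{Zero-cycles and complete curves}\label{sec:Cycles}
In this section, we describe the Levine-Weibel Chow group by means of complete
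curves in the regular locus, and we show that there are enough such curves.

\subsection{Two groups of 0-cycles}\label{sec:Groups}
Let $U$ be a connected smooth $k$-scheme. Let $\sR(U) \subset \sZ_0(U)$ be
generated by the divisors of nonzero rational functions on integral
\emph{projective} curves contained in $U$, and set
\[
A(U) = \sZ_0(U)/\sR(U).
\]
Every morphism $C \to U$ from a connected smooth projective curve induces a
push-forward map $\Pic(C) \to A(U)$ by \cite[Proposition~1.4]{Fulton}. The rule
$[x] \mapsto F_x$ commutes with push-forward. Applying (A) to the normalizations
of the projective curves in $U$, we see that this rule defines a homomorphism
\[
\phi_U \colon A(U) \to \pi^\ab_1(U)
\]
which is compatible with the degree maps.

Now let $X \subset \P^N_k$ be as in Theorem~\ref{thm:Main}, of dimension $d$.
We use the definition of $\CH^{LW}_0(X)$ in \cite[\S~2.1]{GK}. A
\emph{Cartier curve} is a reduced closed subscheme $C \subset X$ of pure
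dimension one such that $\Sigma = C \cap X_\sing$ is finite and the ideal of $C$
is generated by a regular sequence, necessarily of length $d-1$, at each point of
$\Sigma$. Let $f$ be an invertible rational function on $C$ which is a unit at
each point of $\Sigma$, and let $\divf(f)$ be the sum of its divisors on the
components of $C$. These cycles generate a subgroup $\sR^{LW}_0(X)$ of
$\sZ_0(X_\reg)$, and $\CH^{LW}_0(X)$ is the quotient.

\subsection{Moving relations off the singular locus}
The two groups just defined agree.

\begin{lem}\label{lem:Moving}
One has $\sR^{LW}_0(X) = \sR(X_\reg)$, and hence $\CH^{LW}_0(X) = A(X_\reg)$.
\end{lem}
\begin{proof}
Put $Z = X_\sing$. An integral curve which misses $Z$ is Cartier, and this gives
one inclusion. Conversely, let $C$, $\Sigma$ and $f$ be as above. The components
of $C$ which miss $Z$ contribute elements of $\sR(X_\reg)$ to $\divf(f)$, and
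deleting them does not change $C$ near $\Sigma$. We may thus assume that
$\Sigma \neq \emptyset$ (so $d \ge 2$) and that every component of $C$ meets
$\Sigma$.

Let $\sI$ be the ideal sheaf of $C$. At each $x \in \Sigma$, fix a
trivialization of $\sO(1)$ and $d-1$ generators of $\sI_x$. For any finite set
$P$ of closed points of $X \setminus C$, Serre vanishing shows that
\[
H^0(X, \sI(m)) \to \bigoplus_{x \in \Sigma \cup P} \sI(m) \otimes k(x)
\]
is surjective for $m \gg 0$. We can therefore choose forms $g_1, \ldots, g_{d-1}$
vanishing on $C$, one after the other and of arbitrarily large degrees, with two
properties. At each $x \in \Sigma$, the form $g_i$ agrees with the $i$-th
generator in $\sI \otimes k(x)$. And $g_i$ vanishes identically on no irreducible
component of $X_{i-1} \setminus C$ or of $(X_{i-1} \cap Z) \setminus C$, where
$X_0 = X$ and $X_i = X_{i-1} \cap H_{g_i}$.

Put $S = X_{d-2}$ and $g = g_{d-1}$. Then $S$ has pure dimension two. Since
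$\dim(Z) \le d-2$, the set $S \cap Z$ is finite and the curve $S \cap H_g$ meets
$Z$ only in $\Sigma$. By Nakayama's lemma, this curve coincides with $C$ as a
scheme near $\Sigma$. Hence
\begin{equation}\label{eqn:Residual}
H_g \cdot [S] = [C] + \Gamma,
\end{equation}
where $\Gamma$ is a 1-cycle whose support misses $Z$.

As $\deg(g)$ is large, there is a form $g'$ of the same degree which vanishes at
no point of $S \cap Z$ and on no component of $S$. Choose a finite set of closed
points $T \supset S \cap Z$ which meets every component of $S \cap H_{gg'}$ and
satisfies $T \cap C = \Sigma$. The surjection of semilocal rings
$\sO_{X,T} \to \sO_{C,\Sigma}$ is surjective on units. So $f$ is the restriction
of $a/b$, where $a$ and $b$ are forms of equal degree with no zero in $T$.

By the choice of $T$, the set $S \cap H_{ab} \cap H_{gg'}$ is finite. On an
integral surface, Cartier divisors $D$ and $D'$ whose supports meet in a finite
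set satisfy $D \cdot [D'] = D' \cdot [D]$ as 0-cycles
\cite[Theorem~2.4]{Fulton}. Applying this to the components of $S$, we get
\[
(H_a - H_b) \cdot \bigl((H_g - H_{g'}) \cdot [S]\bigr) =
(H_g - H_{g'}) \cdot \bigl((H_a - H_b) \cdot [S]\bigr).
\]
The right side is a combination of the divisors of $g/g'$ on the components of
$S \cap H_{ab}$. By \eqref{eqn:Residual}, the left side is $\divf(f)$ plus a
combination of the divisors of $a/b$ on the components of $\Gamma$ and of
$S \cap H_{g'}$. All these components miss $Z$. Hence
$\divf(f) \in \sR(X_\reg)$.
\end{proof}

\subsection{Admissible curves}\label{sec:Setup}
From here until the end of \S~\ref{sec:Characters}, we work in the following
setup. The scheme $X \subset \P^N_k$ is projective and geometrically integral of
dimension $d \ge 2$, and $U \subset X$ is a smooth open subscheme whose
complement $Z$ has dimension at most $d-2$.

We call $C \subset X$ an \emph{admissible curve} if it is a smooth curve, is
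contained in $U$, and is the scheme theoretic intersection of $X$ with $d-1$
hypersurfaces. Such a curve is projective, and it is geometrically connected
by (D).

\begin{lem}\label{lem:Curves}
Every finite set $P$ of closed points of $U$ lies on an admissible curve. The
group $A(U)$ is generated by the closed points of any dense open $V \subset U$.
\end{lem}
\begin{proof}
Start with $X_0 = X$. Suppose that $i \le d-2$ and that $X_i \supset P$ has been
cut out by $i$ forms, with $X_i \cap U$ smooth of pure dimension $d-i$ and
$\dim(X_i \cap Z) \le d-2-i$. Apply (C) to $X_i \cap U$. At each $x \in P$,
prescribe a first order jet which vanishes at $x$ and is nonzero on the tangent
space of $X_i$. At one closed point of each component of $X_i \cap Z$, prescribe
a nonzero value. The resulting form cuts out $X_{i+1} \subset X_i$ with the
corresponding properties, and $X_{d-1}$ is admissible.

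For the second assertion, join a given closed point $x \in U$ to a point of $V$
by an admissible curve $C$. On $C$, the divisor $[x]$ is linearly equivalent to
one supported in $C \cap V$.
\end{proof}

\section{A fibration into complete curves}\label{sec:Fibration}
In this section, we move an admissible curve in a family with a base point, and
we study the fundamental group and the Jacobian of this family.

\subsection{The construction}\label{sec:Construction}
Let $C$ be an admissible curve, cut out by forms $g_1, \ldots, g_{d-1}$ of degrees
$m_1, \ldots, m_{d-1}$. Let $h$ be a linear form which is not identically zero on
$C$, and choose a closed point $x_0 \in C \cap H_h$. We set
\[
u = (g_1/h^{m_1}, \ldots, g_{d-1}/h^{m_{d-1}}) \colon
X \setminus H_h \to \A^{d-1}_k.
\]
Let $\sX \subset X \times \A^{d-1}_k$ be defined by the equations
$g_i = t_i h^{m_i}$ for $1 \le i \le d-1$. The projection $\sX \to \A^{d-1}_k$ is
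projective, and its fiber over $0$ is $C$. It is smooth of relative dimension one
along $C$ by the Jacobian criterion. By properness, there is an open neighborhood
$B$ of $0$ such that $\sC = \sX|_B$ is smooth of relative dimension one over $B$
and is contained in $U \times B$. The projections $\pi \colon \sC \to B$ and
$\nu \colon \sC \to U$ have the following properties.

\begin{enumerate}
\item[(i)]
The map $\pi$ is a smooth projective family of curves, whose geometric fibers are
connected by (D). In particular, $\sC$ is smooth and geometrically connected.
\item[(ii)]
The map $\nu$ identifies the open subscheme $\{h \neq 0\}$ of $\sC$ with the dense
open subscheme $u^{-1}(B)$ of $U$, because $\sX$ is the graph of $u$ where
$h \neq 0$.
\item[(iii)]
The scheme $\sC$ contains $x_0 \times B$. Thus, after extending scalars to
$k' = k(x_0)$, the map $\pi$ has a section $s$ which $\nu$ contracts to $x_0$.
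\end{enumerate}

\subsection{Surjectivity on fundamental groups}
The classical argument with pencils applies to this family.

\begin{lem}\label{lem:Surj}
For an admissible curve $C$, the map $\pi^\ab_1(C)^0 \to \pi^\ab_1(U)^0$ is
surjective.
\end{lem}
\begin{proof}
By (i), (iii) and the exact sequence in (E), the group $\pi_1(\sC_{\ov{k}})$ is
generated by $s_*\pi_1(B_{\ov{k}})$ and the image of $\pi_1(C_{\ov{k}})$. The map
$\nu_* \colon \pi_1(\sC_{\ov{k}}) \to \pi_1(U_{\ov{k}})$ is surjective by (ii),
since the fundamental group of a dense open subscheme of $U_{\ov{k}}$ surjects
onto that of $U_{\ov{k}}$. It kills $s_*\pi_1(B_{\ov{k}})$ by (iii). Hence
$\pi_1(C_{\ov{k}}) \to \pi_1(U_{\ov{k}})$ is surjective. The images of these two
groups in $\pi^\ab_1(C)$ and $\pi^\ab_1(U)$ are the degree zero parts.
\end{proof}

\subsection{Counting division points}
We now come to the main step. The prime $\ell$ below is allowed to be the
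characteristic of $k$.

\begin{prop}\label{prop:Key}
Let $\ell$ be a prime and $\chi \colon A(U) \to \Q_\ell/\Z_\ell$ a homomorphism
with $\chi([x_0]) = 0$. Then there are a dense open $B_1 \subset B$ and a nonempty
open subset $\Omega \subset \pi_1(V)$, where $V = u^{-1}(B_1)$, such that
$\chi([x]) = 0$ for every closed point $x \in V$ having a Frobenius element in
$\Omega$.
\end{prop}
\begin{proof}
{\bf Step~1: The choice of $B_1$.}
The relative Jacobian $J = \Pic^0_{\sC/B}$ is an abelian scheme over $B$
\cite[\S~9.4, Proposition~4]{BLR}. On its generic fiber, divide by the identity
component of the kernel of $[\ell]$. This writes $[\ell]$ as a finite universal
homeomorphism followed by a finite {\'e}tale map. The factorization spreads out
over a dense open $B_1 \subset B$.

Maps which admit such a factorization are closed under composition. Indeed,
consider $v \circ e$ with $e$ finite {\'e}tale and $v$ a finite universal
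homeomorphism. By (E), $e$ is the pull-back along $v$ of a finite {\'e}tale map
$\tilde{e}$, so $v \circ e = \tilde{e} \circ \tilde{v}$ with $\tilde{v}$ a base
change of $v$. Hence all the maps $[\ell^r]$ have such a factorization over the
same open set $B_1$.

{\bf Step~2: A finite {\'e}tale cover.}
Put $B' = B_1 \otimes_k k'$, and let $\sC'$ and $J'$ be the pull-backs of $\sC$ and
$J$ to $B'$. The section $s$ gives the Abel-Jacobi map
\[
j \colon \sC' \to J', \qquad z \mapsto [z] - [s(\pi(z))].
\]
For a closed point $z \in \sC'$, let $C_z = \sC' \times_{B'} \Spec(k(z))$, and let
$M_z = \Pic(C_z)^0$. As $C_z$ has a rational point, $M_z$ is the group of
$k(z)$-points of its Jacobian. It is a finite group containing $j(z)$.

Fix a closed point $z_1 \in s(B')$ and a power $n$ of $\ell$ with
$n > \# M_{z_1}$. For every closed point $z \in \sC'$, put
\[
N(z) = \#\{y \in M_z \mid ny = j(z)\}.
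\]
Since $j(z_1) = 0$, we have $0 < N(z_1) < n$.

By Step~1, we can write $[n] = e \circ v$ on $J'$, with $e$ finite {\'e}tale and
$v$ a finite universal homeomorphism. Let $Y \to \sC'$ be the pull-back of $e$
along $j$, and let $\Phi$ be the corresponding finite $\pi_1(\sC')$-set. The map
$v$ is bijective on points with values in the perfect field $k(z)$. So $N(z)$ is
the number of $k(z)$-rational points of the fiber $Y_z$. In other words,
\begin{equation}\label{eqn:Fixed}
N(z) = \text{the number of fixed points of $F_z$ on $\Phi$}.
\end{equation}

{\bf Step~3: If $0 < N(z) < n$, then $\chi(\nu_*[z]) = 0$.}
Since $N(z) > 0$, we have $j(z) \in nM_z$, and the solutions of $ny = j(z)$ form a
coset of the $n$-torsion subgroup of $M_z$. This subgroup thus has fewer than $n$
elements, so $M_z$ has no element of order $n$. It follows that $n$ kills the
$\ell$-primary part of $M_z$. Hence $j(z) \in nM_z$ has order prime to $\ell$, and
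it is killed by the composite
\[
M_z \xrightarrow{\nu_*} A(U) \xrightarrow{\chi} \Q_\ell/\Z_\ell.
\]
By (iii), we have $\nu_* j(z) = \nu_*[z] - [k(z):k'] \, [x_0]$. The claim follows
because $\chi([x_0]) = 0$.

{\bf Step~4: The choice of $\Omega$.}
The scheme $V' = V \otimes_k k'$ is a connected finite {\'e}tale cover of $V$, and
it is a dense open subscheme of $\sC'$ by (ii). So $\pi_1(V')$ is an open subgroup
of $\pi_1(V)$ and surjects onto $\pi_1(\sC')$. Let $\Omega \subset \pi_1(V')$
consist of the elements with at least one and fewer than $n$ fixed points on
$\Phi$. This set is open. It is nonempty, by \eqref{eqn:Fixed} applied to $z_1$.

Suppose that a Frobenius element of $x \in V$ lies in $\Omega$. As it lies in
$\pi_1(V')$, it is a Frobenius element of a point $z \in V'$ above $x$ with
$k(z) = k(x)$. Then $\nu_*[z] = [x]$, and $0 < N(z) < n$ by \eqref{eqn:Fixed}.
Step~3 gives $\chi([x]) = 0$.
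\end{proof}

\section{Class field theory}\label{sec:CFT}
In this section, we show that the $\Q_\ell/\Z_\ell$-valued characters of $A(U)$
come from the fundamental group. We then prove Theorem~\ref{thm:Main} and
Corollary~\ref{cor:Mod-m}.

\subsection{Realizing characters}\label{sec:Characters}
Let $\chi \colon A(U) \to \Q/\Z$ be a homomorphism and $V \subset U$ a dense open
subscheme. We say that $\chi$ is \emph{realized on $V$} by a continuous character
$\psi \colon \pi_1(V) \to \Q/\Z$ if $\psi(F_x) = \chi([x])$ for all closed points
$x \in V$. By (B), there is at most one such $\psi$.

\begin{lem}\label{lem:Descent}
Let $\Omega \subset \pi_1(V)$ be a nonempty open subset. Suppose that
$\chi([x]) = 0$ for every closed point $x \in V$ having a Frobenius element in
$\Omega$. Then $\chi$ is realized on $V$.
\end{lem}
\begin{proof}
Choose a finite quotient $\rho \colon \pi_1(V) \to G$ and $\gamma \in G$ with
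$\rho^{-1}(\gamma) \subset \Omega$. By (B), there is a finite set $P_0$ of closed
points of $V$ whose Frobenius elements represent all conjugacy classes of $G$.

Let $P \supset P_0$ be any finite set of closed points of $V$, and let $C$ be an
admissible curve through $P$ (Lemma~\ref{lem:Curves}). The image of the composite
$\rho_C \colon \pi_1(C \cap V) \to \pi_1(V) \to G$ meets every conjugacy class.
A finite group is not the union of the conjugates of a proper subgroup, so
$\rho_C$ is surjective.

Apply (A) to the composite $\Pic(C) \to A(U) \to \Q/\Z$. We obtain a continuous
character $\theta$ of $\pi_1(C \cap V)$ with $\theta(F_x) = \chi([x])$ for all
closed points $x \in C \cap V$. By hypothesis, $\theta$ kills the Frobenius
elements in the open set $\rho_C^{-1}(\gamma)$. By (B), it vanishes on all of this
set, which is a coset of $\Ker(\rho_C)$. So $\theta$ kills $\Ker(\rho_C)$, and
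$\theta = \psi_P \circ \rho_C$ for a character $\psi_P$ of $G$. In particular,
\[
\psi_P(\rho(F_x)) = \chi([x]) \qquad \text{for all } x \in P.
\]
The equations for $x \in P_0$ already determine $\psi_P$, so $\psi_P = \psi_{P_0}$.
As $P$ was arbitrary, $\psi_{P_0} \circ \rho$ realizes $\chi$ on $V$.
\end{proof}

\begin{prop}\label{prop:Characters}
For every prime $\ell$, every homomorphism $\chi \colon A(U) \to \Q_\ell/\Z_\ell$
is of the form $\psi \circ \phi_U$ for a continuous character $\psi$ of
$\pi^\ab_1(U)$.
\end{prop}
\begin{proof}
Let $D \subset U$ be a prime divisor. We first realize $\chi$ on an open set $V_D$
containing the generic point of $D$.

Choose a closed point $y \in D$, an admissible curve $C$ through $y$ and a point of
$U \setminus D$, and a homogeneous coordinate $h$ with $h(y) \neq 0$. Carry out
the construction of \S~\ref{sec:Construction} with $C$ and $h$. The fiber over $0$
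of the map $u \colon D \setminus H_h \to \A^{d-1}_k$ contains $y$ and lies in the
finite set $C \cap D$. Since $\dim(D) = d-1$, this map is dominant. Hence
$u^{-1}(B_1)$ contains the generic point of $D$ for every dense open
$B_1 \subset B$.

Choose $c \in \Q_\ell/\Z_\ell$ with $\deg(x_0)\, c = \chi([x_0])$.
Proposition~\ref{prop:Key} and Lemma~\ref{lem:Descent} show that
$\chi - c \cdot \deg$ is realized on some $V_D = u^{-1}(B_1)$. The character
$c \cdot \deg$ is realized by the character of $\Gal(\ov{k}/k)$ which sends the
Frobenius to $c$. So $\chi$ is realized on $V_D$, say by $\psi_D$.

Regard the $\psi_D$ as characters of the absolute Galois group of $k(U)$. Any two
of them realize $\chi$ on a common dense open set, so they are all equal to one
character $\psi$. This character is unramified at every codimension one point of
$U$. By purity (E), it factors through $\pi^\ab_1(U)$. Finally, $\chi$ and
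$\psi \circ \phi_U$ agree on the closed points of any one $V_D$, and these generate
$A(U)$ by Lemma~\ref{lem:Curves}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Let $X$ be as in the theorem and put $U = X_\reg$. The case $\dim(X) = 0$ is
trivial and the case $\dim(X) = 1$ is (A), so let $\dim(X) \ge 2$. By
Lemma~\ref{lem:Moving}, we have $\CH^{LW}_0(X) = A(U)$. Thus $\phi_X$ exists and is
equal to $\phi_U$.

The remaining assertions concern only $U$. The normalization $X_n$ of $X$ is
projective and contains $U$ as an open subscheme whose complement has codimension
at least two. It is geometrically integral over the finite field
$H^0(X_n, \sO_{X_n})$, and replacing $k$ by this field does not change the kernels
of the degree maps. We may therefore assume that we are in the setup of
\S~\ref{sec:Setup}.

A nonzero element of an abelian group has nonzero image under some homomorphism
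to $\Q/\Z = \bigoplus_\ell \Q_\ell/\Z_\ell$, hence under some homomorphism to one of
the groups $\Q_\ell/\Z_\ell$. Proposition~\ref{prop:Characters} therefore shows
that $\phi_U$ is injective.

Now let $C$ be an admissible curve. The composite
\[
\Pic(C)^0 \to A(U)^0 \xrightarrow{\phi_U} \pi^\ab_1(U)^0
\]
is also the composite of $\phi_C$ with $\pi^\ab_1(C)^0 \to \pi^\ab_1(U)^0$. It is
surjective by (A) and Lemma~\ref{lem:Surj}, and its source is finite. Hence
$\pi^\ab_1(U)^0$ is finite and $\phi_U$ maps $A(U)^0$ onto it. This proves the
theorem. \hfill $\square$

\subsection{Proof of Corollary~\ref{cor:Mod-m}}
The image of the degree map of $\CH^{LW}_0(X)$ is $\delta\Z$ for some
$\delta \ge 1$. The image of the degree map of $\pi^\ab_1(X_\reg)$ is its closure
$\delta\wh{\Z}$, by (B) if $\dim(X) \ge 1$ and trivially otherwise. By
Theorem~\ref{thm:Main}, the map $\phi_X$ is therefore injective with cokernel
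$\delta\wh{\Z}/\delta\Z$. This cokernel is uniquely divisible, so $\phi_X$ is an
isomorphism modulo $m$. The quotients are finite because $\CH^{LW}_0(X)$ is
finitely generated. \hfill $\square$

\end{document}
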